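\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Conditions}[theorem]{Conditions}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Cyl}{\mathrm{Cyl}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dvg}{div}

\begin{document}

\title[Sharp interior convexity estimates]{Sharp interior convexity estimates for fully nonlinear curvature flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Langford and McCoy \cite{LM} recently localized the umbilic, convexity and cylindrical estimates for hypersurfaces evolving by one-homogeneous functions of curvature. They assume a pinching condition, together with pointwise and integral bounds for the speed near the parabolic boundary. We show that, in Euclidean space, the pinching condition alone suffices for all of these estimates. Moreover, we obtain the convexity estimates in the form $\kappa_1\ge -CF/\log(2+Fd)$, where $F$ is the speed, $d$ is the parabolic distance to the boundary, and $C$ depends only on the dimension, the speed function and the pinching. The logarithmic rate is optimal. Both improvements appear to be new even for mean curvature flow.
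\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Much of what is known about singularities of curvature flows rests on pinching estimates that improve as the curvature grows. The prototypes, for mean curvature flow, are Huisken's umbilic estimate \cite{Hu84} and the convexity and cylindrical estimates of Huisken and Sinestrari \cite{HS99,HS09} (see also White \cite{Wh03}). Counterparts for fully nonlinear flows are known for convex speeds \cite{ALM14,AL14}, for general speeds in dimension two \cite{An10,ALM15}, and for certain concave speeds \cite{BH17,LL20,Ly22}. The convexity estimate, for example, bounds the least principal curvature in terms of the speed $F$ by $\kappa_1\ge-\varepsilon F-C_\varepsilon$. It is proved by integral methods, and the area of the initial hypersurface enters the constant $C_\varepsilon$.

These estimates were localized by Langford \cite{La23} for mean curvature flow, and by Langford and McCoy \cite{LM} for fully nonlinear flows. Their theorems have three hypotheses: the principal curvatures lie in a fixed cone $\Gamma_0^n$; the speed is bounded at the initial time and in a collar of the lateral boundary; and an integral of a power of the speed over the same set is bounded. For mean curvature flow, Cheng \cite{Ch} has since removed the second hypothesis while keeping the third. He deduced that proper, pinched ancient solutions with Euclidean area growth are convex, following earlier work in \cite{La17,LNZ}. There is also the interior estimate of Haslhofer and Kleiner \cite{HK17}, which applies to embedded, noncollapsed mean curvature flows and is proved by compactness.

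Here we remove the second and third hypotheses from all of the theorems in \cite{LM}, and we determine the optimal rate in the convexity estimate. For convex speeds, for all admissible speeds when $n=2$, and for Lynch's concave speeds, we prove that a solution which is properly defined in $B_R\times[0,T)$ and has principal curvatures in $\Gamma_0^n$ satisfies
\begin{equation}\label{eq:intro}
\kappa_1\ge-\frac{C\,F}{\log(2+Fd)}\,,\qquad d=\min\big\{R-|X|,\sqrt t\,\big\}\,,\qquad C=C(n,f,\Gamma_0^n)\,.
\end{equation}
This is an analogue of the Hamilton--Ivey estimate for Ricci flow \cite{Ha95,Iv93}. The solution may be immersed, collapsed, and of arbitrarily large area. It follows that every proper, pinched ancient solution of these flows is weakly locally convex. The rate in \eqref{eq:intro} is attained by a neckpinch of mean curvature flow, and the ancient solutions of Mramor and Payne \cite{MP21} show that the cone condition cannot be relaxed to $F>0$. We claim no rate in the umbilic and cylindrical estimates, and we do not treat curved ambient spaces or the convexity problem for general concave speeds.

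There are two new ingredients. The first replaces the area bound. Since $F>0$, the flow maps spacetime to $\R^{n+1}$ by a local diffeomorphism, and wherever this map can be inverted on a ball, the volume of the ball controls the area. We use a two-point maximum principle, in the spirit of \cite{An12}, to find such balls of a definite size wherever a pinching function is close to its maximum. The second ingredient is a function $G$, comparable to $-\kappa_1$, for which $e^{-F/G}$ can serve as the pinching function. This produces the logarithm.

The article is organized as follows. Section \ref{S:prelim} fixes notation and recalls the standard tools. In Section \ref{S:principle} we prove a general interior pinching principle, on which the later sections rely. We apply it to convex speeds in Section \ref{S:convex}, to surfaces in Section \ref{S:surfaces}, to concave speeds in Section \ref{S:concave}, and to Lynch's speeds in Section \ref{S:Lynch}. Section \ref{S:sharp} treats ancient solutions and proves that the rate is sharp.

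\section{Preliminaries}\label{S:prelim}

\subsection{Admissible flow speeds}
Let $n\ge2$, and let $\Gamma^n\subset\R^n$ be an open, symmetric, convex cone containing the positive cone $\Gamma_+^n$. A smooth function $f:\Gamma^n\to\R$ is \emph{admissible} if it satisfies the following.

\begin{Conditions}\mbox{}
\begin{enumerate}[(i)]
\item $f$ is symmetric and homogeneous of degree one.
\item $f>0$ and $\partial f/\partial z_i>0$ for each $i$.
\item $f(1,\dots,1)=n$.
\end{enumerate}
\end{Conditions}

We study smooth families of immersions $X:M^n\times[0,T)\to\R^{n+1}$ satisfying
\[
\partial_tX=-F\nu\,,\qquad F=f(\vec\kappa)\,,
\]
where $\vec\kappa=(\kappa_1,\dots,\kappa_n)$ lists the eigenvalues of $A=D\nu$ in increasing order. Our notation follows \cite{LM}. We also regard $f$ as a function of symmetric matrices, which preserves convexity and concavity \cite{Da57}, and write $\dot F$, $\ddot F$ for its derivatives at $A$. Pointwise calculations are made in a principal frame $\{e_i\}$, where $\dot F^{ij}=\dot F^i\delta^{ij}$. Set
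\[
\langle v,w\rangle_F:=\dot F^{ij}v_iw_j\,,\quad |A|_F^2:=\sum_i\dot F^i\kappa_i^2\,,\quad \mathcal L:=\dot F^{ij}\nabla_i\nabla_j\,,\quad \cP:=\partial_t-\mathcal L\,.
\]
Then $\partial_t\,d\mu=-FH\,d\mu$, where $H$ is the mean curvature, and
\begin{equation}\label{eq:evol}
\begin{gathered}
\cP X=0\,,\qquad \cP\nu=|A|_F^2\,\nu\,,\qquad \cP F=|A|_F^2\,F\,,\\
\cP A_{ij}=|A|_F^2A_{ij}+\ddot F(\nabla_iA,\nabla_jA)\,,
\end{gathered}
\end{equation}
the last equation being written in an evolving orthonormal frame \cite{An94}.

Throughout, $\Gamma_0^n\Subset\Gamma^n$ denotes a symmetric cone with $\overline\Gamma{}_0^n\setminus\{0\}\subset\Gamma^n$. By homogeneity, there is $\Lambda=\Lambda(n,f,\Gamma_0^n)\ge1$ such that
\begin{equation}\label{eq:Lambda}
\Lambda^{-1}\le\dot F^i\le\Lambda\,,\qquad |A|\le\Lambda F\,,\qquad F|\ddot F|\le\Lambda
\end{equation}
wherever $\vec\kappa\in\Gamma_0^n$. Euler's identity $F=\sum_i\dot F^i\kappa_i$ then gives $\kappa_n\ge F/(n\Lambda)$.

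\subsection{Pinched solutions}
We say that a solution is \emph{$\Gamma_0^n$-pinched in $B_R\times[0,T)$} if
\begin{enumerate}[(i)]
\item it is properly defined there, meaning that $\{(x,t):|X(x,t)|\le R',\ t\le T'\}$ is compact whenever $R'<R$ and $T'<T$, and
\item $\vec\kappa\in\Gamma_0^n$ wherever $X\in B_R$.
\end{enumerate}
In \cite{LM} the cone condition is imposed on the parabolic boundary and is carried to the interior by the maximum principle, so the solutions considered there are pinched in this sense.

Let $\Theta\in(0,\infty]$ be any upper bound for $F$ in $B_R\times\{0\}$, and define
\[
d:=\min\Big\{R-|X|,\ \sqrt{t+\Theta^{-2}}\Big\}\,.
\]
Note that $Fd\le1$ at $t=0$. The choice $\Theta=\infty$ is always allowed and gives the function in \eqref{eq:intro}. If $\Theta$ is finite, then $d\ge\min\{(1-\vartheta)R,\Theta^{-1}\}$ in $B_{\vartheta R}\times[0,T)$, so our estimates, like those of \cite{LM}, hold uniformly down to the initial time.

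\subsection{Simons' identity in divergence form}
For $0\le m\le n-1$, let $z^m:=(0,\dots,0,1,\dots,1)$ have exactly $m$ zeros, and put $c_m:=1/f(z^m)$ when $z^m\in\Gamma^n$. Let $\Cyl$ be the set of positive multiples of permutations of $z^0,\dots,z^{n-1}$. Let $\Gamma_{m+1}^n$ be the cone on which every sum of $m+1$ coordinates is positive.

Simons' identity reads
\[
\nabla_{(i}\nabla_{j)}A_{kl}-\nabla_{(k}\nabla_{l)}A_{ij}=A_{ij}A^2_{kl}-A^2_{ij}A_{kl}=:\cC_{ijkl}\,.
\]
On $\Gamma^n$, the function $|\cC|^2=\sum_{i,k}\kappa_i^2\kappa_k^2(\kappa_i-\kappa_k)^2$ vanishes exactly on $\Cyl$. Since $2\,\cC^{ijkl}\nabla_i\nabla_jA_{kl}=|\cC|^2$, the vector field $\Xi_0^i:=2F^{-4}\cC^{ijkl}\nabla_jA_{kl}$ satisfies
\begin{equation}\label{eq:Xi0}
|\Xi_0|\le C\frac{|\nabla A|}{F}\,,\qquad \dvg\Xi_0\ge\frac{|\cC|^2}{F^4}-C\frac{|\nabla A|^2}{F^2}
\end{equation}
wherever \eqref{eq:Lambda} holds, with $C=C(n,\Lambda)$. This is the pointwise form of the Poincar\'e-type inequalities of \cite{BH17,La17}, which go back to \cite{Hu84}.

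\subsection{The Michael--Simon inequality}
The Sobolev inequality of \cite{MS73} has the following standard parabolic consequence for every $n\ge2$. If $h$ is a compactly supported $C^1$ function on spacetime and $\gamma:=1+\frac2n$, then
\begin{equation}\label{eq:MS}
\Big(\iint|h|^{2\gamma}d\mu\,dt\Big)^{1/\gamma}\le C(n)\Big(\sup_t\int h^2d\mu+\iint\big(|\nabla h|^2+H^2h^2\big)d\mu\,dt\Big)\,.
\end{equation}

\section{An interior pinching principle}\label{S:principle}

The following theorem holds for every admissible speed. It may be compared with the global principle in \cite[Theorem 2.1]{Ly22}, whose constant depends on the initial area.

\begin{theorem}[Interior pinching principle]\label{thm:principle}
Let a solution be $\Gamma_0^n$-pinched in $B_R\times[0,T)$, let $K\ge1$, and let $U:X^{-1}(B_R)\to[0,1]$ be continuous. Suppose that on the set $\{U>0,\ Fd>K\}$ the function $u:=\log U$ is smooth, and that there are a continuous function $E\ge0$ and a smooth tangent vector field $\Xi$ on this set such that
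\begin{align}
\cP u&\le K|\nabla u|^2-K^{-1}E\,,\label{eq:Ha}\\
F^{-2}|\nabla A|^2+|\Xi|^2&\le KE\,,\label{eq:Hb}\\
F^2&\le\dvg\Xi+KE\,.\label{eq:Hc}
\end{align}
Then $U\,(Fd)^\sigma\le C$ in $B_R\times[0,T)$, where $\sigma>0$ and $C$ depend only on $n$, $\Lambda$ and $K$.
\end{theorem}

In the proof, $c$ and $C$ are positive constants depending only on $n$, $\Lambda$ and $K$. They do not depend on $\sigma$, which is chosen last.

\subsection{Reduction to a region of bounded curvature}
Set
\[
\varrho:=\sqrt{4n\Lambda}\,,\qquad F_0:=e^{1+\Lambda^3}\,,\qquad L:=\max\{6\varrho,2KF_0\}\,.
\]
After decreasing $R$ and $T$ slightly, we may assume that $U(Fd)^\sigma$ attains a positive maximum at a spacetime point $z_0$. It suffices to show that $Fd\le L$ at $z_0$, so suppose that this fails.

The hypotheses are scale invariant. Translate and rescale so that $z_0$ lies at time zero, $X(z_0)=0$ and $F(z_0)=1$. Denote the initial time by $t_{\rm in}<0$. On the compact set
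\[
\Omega:=\big\{|X|\le3\varrho,\ \max\{t_{\rm in},-1\}\le t\le0\big\}
\]
we have $d\ge d(z_0)/2>L/2$, and hence $U\le U(z_0)(2/F)^\sigma$.

Let $y:=|\log F|+\Lambda^3t$. On $\Omega\cap\{y\le1\}$ we have $F_0^{-1}\le F\le F_0$, so $Fd>K$. In particular, this set contains no point at time $t_{\rm in}$. On it we also have
\[
\tilde u:=u-u(z_0)-\sigma\log(2F_0)\le0\,.
\]
Now $\cP\log F=|A|_F^2+|\nabla\log F|_F^2$, and $|A|_F^2\le\Lambda^3$ where $F\le1$. Therefore $\cP y\ge-|\nabla\log F|_F^2$ where $y>0$. By \eqref{eq:Hb}, the $C^2$ function $\chi:=y_+^3$ satisfies $|\nabla\chi|^2\le CE$ and $\cP\chi\ge-CE$ on $\{y<1,\ U>0\}$. For $\beta>0$, define $\phi:\Omega\to[0,1]$ by
\[
\phi:=\big(1+\beta^{-1}\tilde u-2\chi\big)_+\quad\text{on }\{y<1,\ U>0\}\,,
\]
and $\phi:=0$ elsewhere. Its support is a compact subset of $\{y<1,\ U>0\}$, so
\begin{equation}\label{eq:F0}
F_0^{-1}\le F\le F_0\quad\text{on }\spt\phi\,.
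\end{equation}
Where $\phi>0$ we have $\nabla u=\beta(\nabla\phi+2\nabla\chi)$. By \eqref{eq:Ha}, we may thus fix $\beta=\beta(n,\Lambda,K)$ so small that $\cP\phi\le\Lambda^{-1}|\nabla\phi|^2-E$ there. It follows that, for every $p\ge4$,
\begin{equation}\label{eq:phip}
\cP\phi^p\le-2\Lambda^{-1}|\nabla\phi^{p/2}|^2-p\,\phi^pE\quad\text{on }\Omega\,.
\end{equation}
We will prove that
\begin{equation}\label{eq:goal}
\phi(z_0)\le1-c\,.
\end{equation}
Since $\phi(z_0)\ge1-\sigma\beta^{-1}\log(2F_0)$, this is a contradiction for small $\sigma$.

\subsection{Decay at thick points}
In this subsection and the next, assume that $t_{\rm in}\le-1$. Since $F>0$, the map $X$ is a local diffeomorphism from $\Omega^\circ:=\{|X|<3\varrho,\ -1<t<0\}$ to $\R^{n+1}$, and it pulls Lebesgue measure back to $F\,d\mu\,dt$. We call a point $z$ \emph{$r$-thick} if it has an open neighbourhood $\cB\subset\Omega^\circ$ which $X$ maps diffeomorphically onto $B_r(X(z))$.

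\begin{lemma}\label{lem:decay}
For each $r\in(0,1)$ there is $\eta=\eta(n,\Lambda,K,r)>0$ such that $\phi\le1-\eta$ at every $r$-thick point.
\end{lemma}

\begin{proof}
Let $z$ be $r$-thick and put $\cB_s:=\cB\cap X^{-1}(B_s(X(z)))$. Given $0<s'<s\le r$, pull back an ambient cut-off function to $\cB$ and extend it by zero. This gives $\psi\in C_c^\infty(\cB_s)$ with $0\le\psi\le1$, $\psi=1$ on $\cB_{s'}$, and $|\nabla\psi|+|\partial_t\psi|\le C/(s-s')$ on $\spt\phi$. Put $\omega:=\phi^{p/2}$. Since $|\nabla\dot F|^2\le CE$, integration by parts and Young's inequality give
\[
\int\psi^2\mathcal L\omega^2\,d\mu\le\int\Big(\Lambda^{-1}\psi^2|\nabla\omega|^2+C\omega^2\big(|\nabla\psi|^2+\psi^2E\big)\Big)d\mu\,.
\]
Combining this with \eqref{eq:F0} and \eqref{eq:phip} and integrating in time, we obtain for $p\ge p_0(n,\Lambda,K)$
\begin{equation}\label{eq:energy}
\sup_t\int\psi^2\omega^2d\mu+\iint\big(|\nabla(\psi\omega)|^2+p\,\psi^2\omega^2E\big)d\mu\,dt\le\frac{C}{(s-s')^2}\iint_{\cB_s}\phi^p\,d\mu\,dt\,,
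\end{equation}
with $C$ independent of $p$. As $H$ is bounded on $\spt\phi$, \eqref{eq:MS} yields
\[
\Big(\iint_{\cB_{s'}}\phi^{\gamma p}\,d\mu\,dt\Big)^{1/\gamma}\le\frac{C}{(s-s')^2}\iint_{\cB_s}\phi^p\,d\mu\,dt\,.
\]
Moser iteration, with exponents $\gamma^jp$ and radii $\frac r4(1+2^{-j})$, now gives
\begin{equation}\label{eq:Moser}
\phi(z)^p\le Cr^{-n-2}\iint_{\cB_{r/2}}\phi^p\,d\mu\,dt\,,
\end{equation}
again with $C$ independent of $p$.

Thickness supplies the integral bound
\[
\iint_{\cB}\phi^p\,d\mu\,dt\le F_0\iint_{\cB}F\,d\mu\,dt=F_0|B_r|\,.
\]
So, with $s=r$ and $s'=r/2$, the right side of \eqref{eq:energy} is at most $Cr^{n-1}$. Multiply \eqref{eq:Hc} by $\psi^2\omega^2$ and integrate by parts. By \eqref{eq:Hb}, \eqref{eq:energy} and the Cauchy--Schwarz inequality,
\[
F_0^{-2}\iint\psi^2\omega^2\,d\mu\,dt\le\iint\big(2\psi\omega|\Xi||\nabla(\psi\omega)|+K\psi^2\omega^2E\big)d\mu\,dt\le\frac{Cr^{n-1}}{\sqrt p}\,.
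\]
With \eqref{eq:Moser}, this shows that $\phi(z)^p\le Cr^{-3}p^{-1/2}$. Choose $p$ so that the right side is at most $\frac12$.
\end{proof}

\subsection{Existence of thick points}

\begin{lemma}\label{lem:thick}
There are $t_1\in(-1,0)$ and $\epsilon,r\in(0,1)$, depending only on $n$ and $\Lambda$, such that every point at time $t_1$ with $|X|\le\varrho$ and $\phi^4>1-\frac\epsilon4$ is $r$-thick.
\end{lemma}

\begin{proof}
Write $\tau:=t+\frac12$, regarded as a function on spacetime, and set
\[
N:=9n\Lambda^2\,,\qquad b:=\frac1{4N}\,,\qquad t_1:=b-\frac12\,,\qquad \Omega':=\{|X|\le2\varrho,\ 0\le\tau\le b\}\,.
\]
For $z\in\Omega^\circ$ and $v\in\R^{n+1}$, let $s\mapsto z+sv$ denote the lift to $\Omega^\circ$, starting at $z$, of the segment $s\mapsto X(z)+sv$, for as long as the lift exists. The set of pairs for which $z+v$ is defined is open, and $z+v$ depends smoothly on $(z,v)$.

Let $\cZ$ be the set of $(z,v)\in\Omega'\times\overline B_1$ such that $z+v$ is defined and
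\[
|\tau(z+sv)|\le N\tau(z)\quad\text{for all }s\in[0,1]\,,\quad\text{with equality at }s=1\,.
\]
While this inequality holds, the lift stays in the compact subset $\{|X|\le2\varrho+1,\ |\tau|\le\frac14\}$ of $\Omega^\circ$. Hence $\cZ$ is compact, and for $(z,v)\in\Omega'\times\overline B_1$ we have:
\begin{equation}\label{eq:alt}
\begin{gathered}
\text{either $(z,sv)\in\cZ$ for some $s\in[0,1]$,}\\
\text{or $z+v$ is defined and $|\tau(z+v)|<N\tau(z)$.}
\end{gathered}
\end{equation}
Put $a:=24\Lambda F_0$, so that $|\kappa_i|\le a/24$ on $\spt\phi$, and define
\begin{align*}
\delta(z,v)&:=a|v|^2+|\langle v,\nu(z)\rangle|\,,\\
\Phi(z,v)&:=1-\phi(z)^4+\delta(z,v)^{1/4}+\epsilon\Big(\frac{|X(z)|^2}{4\varrho^2}-\frac{\tau(z)}b\Big)\,.
\end{align*}
We claim that $\Phi\ge0$ on $\cZ$ if $\epsilon=\epsilon(n,\Lambda)$ is small.

The claim implies the lemma. Indeed, for $z$ as in the statement, it gives $\delta(z,v)\ge(\epsilon/2)^4$, and hence $|v|\ge r:=(\epsilon/2)^4/(a+1)$, whenever $(z,v)\in\cZ$. By \eqref{eq:alt}, the map $v\mapsto z+v$ is defined on all of $B_r$, and its image is the required neighbourhood.

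Suppose, then, that $\Phi|_{\cZ}$ has a negative minimum at $(z,v)$. At this pair we have $\tau(z)>0$, $|X(z)|<2\varrho$, $\phi(z)>0$ and $\delta<\epsilon^4$. Also $v\ne0$, because $N>1$.

\emph{Step 1: the constraint.} Near $z+v$ we may write $|\tau|=h\circ X$, where $h$ is a smooth function defined near $X(z)+v\in\R^{n+1}$. The level sets of $h$ are pieces of time slices, and $|Dh|=1/F$. So \eqref{eq:Lambda}, applied at $z+v$, gives
\begin{equation}\label{eq:D2h}
|D^2h(e,e)|=\frac{|A(e,e)|}{F}\le\Lambda|e|^2\quad\text{for all }e\perp Dh\,.
\end{equation}
We need no other information about the curvature at $z+v$.

Since $\delta(z',sv')\le\delta(z',v')$ for $s\in[0,1]$, \eqref{eq:alt} shows that $(z,v)$ minimizes $\Phi$ among all nearby pairs $(z',v')$ with $z'\in\Omega'$ and $h(X(z')+v')\ge N\tau(z')$. Taking $z'=z$, we see that $Dh$ lies in the outward normal cone at $v$ of the convex set $\{v':\delta(z,v')\le\delta(z,v)\}$. Thus $Dh$ is a positive multiple of
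\[
\mathbf n:=2av+\lambda\nu
\]
for some $\lambda\in[-1,1]$, where $\lambda$ is the sign of $\langle v,\nu\rangle$ if $\langle v,\nu\rangle\ne0$.

\emph{Step 2: the variation.} We extend $v$ to a smooth $\R^{n+1}$-valued function near $z$ satisfying
\begin{equation}\label{eq:constraint}
h(X+v)\equiv N\tau\,.
\end{equation}
If $\langle v,\nu\rangle=0$ at $z$, we also require that $\langle v,\nu\rangle\equiv0$; in this case $\mathbf n$ and $\nu$ are linearly independent. By the implicit function theorem, the derivatives $\xi_i:=\nabla_iv$ at $z$ may be prescribed freely, subject to the linearized constraints. With $v_i:=\langle v,e_i\rangle$, these are
\begin{equation}\label{eq:linearized}
\langle e_i+\xi_i,\mathbf n\rangle=0\qquad\text{and, if }\langle v,\nu\rangle=0\,,\qquad\langle\xi_i,\nu\rangle+\kappa_iv_i=0\,.
\end{equation}
Our choices below satisfy $|\xi_i|\le2$ when $\epsilon$ is small. Applying $\cP$ to \eqref{eq:constraint} and using \eqref{eq:D2h}, we then find
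\[
\langle Dh,\cP v\rangle=N+\sum_i\dot F^iD^2h(e_i+\xi_i,e_i+\xi_i)\ge N-9n\Lambda^2=0\,.
\]
So $\langle\mathbf n,\cP v\rangle\ge0$. Along the extension, $\delta=a|v|^2+\lambda\langle v,\nu\rangle$ is smooth, and \eqref{eq:evol} gives, at $z$,
\begin{equation}\label{eq:Pdelta}
\begin{split}
\cP\delta&=\langle\mathbf n,\cP v\rangle+\lambda|A|_F^2\langle v,\nu\rangle-2\sum_i\dot F^i\big(a|\xi_i|^2+\lambda\kappa_i\langle\xi_i,e_i\rangle\big)\\
&\ge-2\sum_i\dot F^i\big(a|\xi_i|^2+\lambda\kappa_i\langle\xi_i,e_i\rangle\big)\,.
\end{split}
\end{equation}

\emph{Step 3: the choice of $\xi_i$.} We show that the $\xi_i$ can be chosen so that, at $z$,
\begin{equation}\label{eq:gain}
\cP\delta+\frac34\frac{|\nabla\delta|_F^2}{\delta}\ge c(n,\Lambda)>0\,.
\end{equation}
Suppose first that $\langle v,\nu\rangle\ne0$, so that $\lambda=\pm1$. Take
\[
\xi_i:=-\lambda\theta e_i+\alpha_i\nu\,,\qquad \theta:=\frac{F}{2n\Lambda a}\le1\,,\qquad \alpha_i:=-\frac{2a\lambda(1-\lambda\theta)v_i}{1+2a|\langle v,\nu\rangle|}\,.
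\]
Then \eqref{eq:linearized} holds and $\alpha_i^2\le16a\delta$. By \eqref{eq:Pdelta} and Euler's identity,
\[
\cP\delta\ge2\theta F-2n\Lambda a(\theta^2+16a\delta)=\frac{F^2}{2n\Lambda a}-32n\Lambda a^2\delta\,.
\]
Since $F\ge F_0^{-1}$ and $\delta<\epsilon^4$, this gives \eqref{eq:gain} for small $\epsilon$.

Suppose next that $\langle v,\nu\rangle=0$, so that $\delta=a|v|^2$ near $z$. Take
\[
\xi_i:=-\theta_i\frac{v_i}{|v|^2}\,v-\kappa_iv_i\,\nu\,,\qquad \theta_i:=1-\frac{\lambda\kappa_i}{2a}\in\big[\tfrac12,\tfrac32\big]\,.
\]
Then \eqref{eq:linearized} holds and $\nabla_i\delta=-2a\theta_iv_i$. By \eqref{eq:Pdelta},
\[
\cP\delta+\frac34\frac{|\nabla\delta|_F^2}{\delta}\ge\sum_i\dot F^i\frac{v_i^2}{|v|^2}\big(a\theta_i^2+2\lambda\kappa_i\theta_i-2\delta\kappa_i^2\big)\,.
\]
For small $\epsilon$ each bracket is at least $\frac a4-\frac a8-\frac a{16}$. Since $\sum_iv_i^2=|v|^2$, \eqref{eq:gain} follows.

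\emph{Step 4: conclusion.} Along the extension, $\Phi$ has a local minimum relative to $\Omega'$ at $z$, so $\cP\Phi\le0$ there. On the other hand, $\cP\phi^4\le0$ and $\cP|X|^2\ge-2n\Lambda$, so \eqref{eq:gain} gives
\[
\cP\Phi\ge\frac14\delta^{-3/4}\Big(\cP\delta+\frac34\frac{|\nabla\delta|_F^2}{\delta}\Big)-\epsilon\Big(\frac18+\frac1b\Big)\ge\frac{c}{4\epsilon^3}-\epsilon\Big(\frac18+\frac1b\Big)\,.
\]
This is positive for small $\epsilon$, a contradiction.
\end{proof}

\subsection{Proof of the pinching principle}
If $t_{\rm in}\le-1$, Lemmas \ref{lem:decay} and \ref{lem:thick} give $\eta=\eta(n,\Lambda,K)\in(0,1)$ such that $\phi^4\le1-\eta$ on $\{|X|\le\varrho,\ t=t_1\}$. If $t_{\rm in}>-1$, the same holds with $t_1:=t_{\rm in}$, since $\phi$ vanishes at that time. The function
\[
\phi^4+\eta\Big(1-\frac{|X|^2+2n\Lambda(t-t_1)}{\varrho^2}\Big)
\]
is a subsolution for $\cP$, and is at most $1$ on the parabolic boundary of the compact set $\{|X|\le\varrho,\ t_1\le t\le0\}$. By the maximum principle, $\phi(z_0)^4\le1-\eta/2$. This proves \eqref{eq:goal}, and with it Theorem \ref{thm:principle}.\qed

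\medskip
The next corollary covers pinching functions supported away from $\Cyl$.

\begin{corollary}\label{cor:standard}
Let a solution be $\Gamma_0^n$-pinched in $B_R\times[0,T)$, let $K\ge1$, and let $\Psi\le K$ be continuous. Suppose that on $\{\Psi>0\}$ the function $\Psi$ is smooth,
\[
|\cC|^2\ge K^{-1}F^6\qquad\text{and}\qquad\cP\Psi\le K|\nabla\Psi|^2-K^{-1}F^{-2}|\nabla A|^2\,.
\]
Then $\Psi\le\varepsilon+C_\varepsilon(Fd)^{-1}$ for every $\varepsilon>0$, where $C_\varepsilon=C_\varepsilon(n,\Lambda,K,\varepsilon)$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:principle}, with a larger constant, to $U=\Psi_+/K$, taking $E=F^{-2}|\nabla A|^2$ and $\Xi=K\Xi_0$. We obtain $\Psi\le\varepsilon$ where $Fd$ is large. Elsewhere we use $\Psi\le K$.
\end{proof}

\section{Hypersurfaces evolving by convex speeds}\label{S:convex}

We begin with convex speeds, a class which includes the mean curvature.

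\begin{theorem}[Convexity estimate --- convex speeds]\label{thm:convex}
Let $f:\Gamma^n\to\R$ be a convex admissible speed and let $\Gamma_0^n\Subset\Gamma^n$. There is $C=C(n,f,\Gamma_0^n)$ such that every solution which is $\Gamma_0^n$-pinched in $B_R\times[0,T)$ satisfies
\begin{equation}\label{eq:main}
\kappa_1\ge-\frac{C\,F}{\log(2+Fd)}\quad\text{in }B_R\times[0,T)\,.
\end{equation}
\end{theorem}

Separating the cases $Fd\ge e^{C/\varepsilon}$ and $Fd<e^{C/\varepsilon}$, we see that \eqref{eq:main} implies
\begin{equation}\label{eq:epsform}
\kappa_1\ge-\varepsilon F-\Lambda e^{C/\varepsilon}d^{-1}\quad\text{for every }\varepsilon>0\,.
\end{equation}

\begin{theorem}[Cylindrical estimates --- convex speeds]\label{thm:cylconvex}
Let $m\in\{0,\dots,n-1\}$, let $f:\Gamma^n\to\R$ be a convex admissible speed, and suppose that $\Gamma_0^n\Subset\Gamma_{m+1}^n\subset\Gamma^n$. For each $\varepsilon>0$ there is $C_\varepsilon=C_\varepsilon(n,f,\Gamma_0^n,\varepsilon)$ such that every solution which is $\Gamma_0^n$-pinched in $B_R\times[0,T)$ satisfies
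\[
\kappa_1+\dots+\kappa_{m+1}-c_mF\ge-\varepsilon F-C_\varepsilon d^{-1}\quad\text{in }B_R\times[0,T)\,.
\]
\end{theorem}

\subsection{Proof of the convexity estimate for convex speeds}\label{SS:convex}
Where $\kappa_1<0$, define $G>-\kappa_1$ by
\begin{equation}\label{eq:G}
\sum_{i=1}^n\frac{G}{G+\kappa_i}=n+1\,.
\end{equation}
A solution exists, because the left side tends to $\infty$ as $G\downarrow-\kappa_1$ and to $n$ as $G\to\infty$. Given a solution, put
\[
Z:=A/G\,,\qquad W:=(I+Z)^{-1}\,,\qquad s:=F/G\,.
\]
Then $WZ=I-W$, and the eigenvalues $w_i=G/(G+\kappa_i)$ of $W$ are positive with sum $n+1$. Hence
\[
\beta:=-\tr(W^2Z)=\sum_i(w_i^2-w_i)\in[1,n(n+1)]\,.
\]
The derivative in $G$ of the left side of \eqref{eq:G} equals $-\beta/G<0$ at every solution. So $G$ is unique and is a smooth function of $A$. Since $w_1\ge1+\frac1n$, we have
\begin{equation}\label{eq:Gcomp}
-\kappa_1<G\le-(n+1)\kappa_1\,.
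\end{equation}

We allow $f$ to be slightly non-convex in the next statement, for use in Section \ref{S:Lynch}.

\begin{proposition}\label{prop:G}
There are $\eta_0>0$ and $K\ge1$, depending only on $n$ and $\Lambda$, with the following property. Suppose that, on an open subset of spacetime, \eqref{eq:Lambda} holds, $\kappa_1<0$, and $F\ddot F(S,S)\ge-\eta_0|S|^2$ for all symmetric $S$. Then $u:=-s$ satisfies \eqref{eq:Ha}--\eqref{eq:Hc} on this set, for suitable $E$ and $\Xi$.
\end{proposition}

\begin{proof}
Here $c$ and $C$ depend only on $n$ and $\Lambda$. Define
\[
\cQ:=\sum_k\tr\big(W^2\,\nabla_kZ\,W\,\nabla_kZ\big)=\sum_{k,p,q}w_p^2w_q(\nabla_kZ_{pq})^2\,,\qquad E:=s\cQ\,.
\]
Write $|W\nabla Z|^2:=\sum_{k,p,q}w_p^2(\nabla_kZ_{pq})^2$, and define $|W\nabla A|$ in the same way.

\emph{Step 1: gradient terms.} We claim that
\begin{equation}\label{eq:grad}
|W\nabla Z|+|\nabla\log G|+\frac{|W\nabla A|}{G}+\frac{|\nabla A|}{F}\le C\sqrt E\,.
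\end{equation}
Since $G+\kappa_q\le CF$, we have $w_q\ge c/s$ for each $q$. This bounds the first term. Next,
\begin{equation}\label{eq:gradA}
G^{-1}\nabla_kA_{pq}=\nabla_kZ_{pq}+Z_{pq}\nabla_k\log G\,.
\end{equation}
For $p\ne k$, the Codazzi equation $\nabla_kA_{pp}=\nabla_pA_{pk}$ therefore gives
\[
(1-w_p)\nabla_k\log G=w_p\big(\nabla_pZ_{pk}-\nabla_kZ_{pp}\big)\,.
\]
We have $w_1-1\ge\frac1n$ and $1-w_n=\kappa_n/(G+\kappa_n)\ge c$. Choosing $p\in\{1,n\}\setminus\{k\}$ thus bounds the second term. The third is then bounded by \eqref{eq:gradA}, since $|WZ|\le C$. The fourth is bounded by a multiple of the third, since $w_p\ge cG/F$.

\emph{Step 2: the evolution of $s$.} Differentiating $\tr W=n+1$ gives
\[
\tr(W^2\nabla_kZ)=0\,,\qquad \tr(W^2\cP Z)=-2\sum_{k,p,q}\dot F^kw_p^2w_q(\nabla_kZ_{pq})^2\le-\frac2\Lambda\cQ\,.
\]
Substitute $A=GZ$ into the last equation of \eqref{eq:evol} and contract with $W^2$. Using the total symmetry of $\nabla A$, we obtain
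\[
\beta\Big(\frac{\cP G}{G}-|A|_F^2\Big)=\tr(W^2\cP Z)-\frac1G\sum_iw_i^2\ddot F(\nabla_iA,\nabla_iA)\le-\frac2\Lambda\cQ+\eta_0\frac{|W\nabla A|^2}{FG}\,.
\]
By \eqref{eq:grad}, the last term is at most $C\eta_0E/s=C\eta_0\cQ$. Fix $\eta_0$ so that $C\eta_0\le\Lambda^{-1}$. Then
\[
\cP s=s\Big(|A|_F^2-\frac{\cP G}{G}\Big)+2\langle\nabla s,\nabla\log G\rangle_F\ge cE-C|\nabla s|\sqrt E\,,
\]
and \eqref{eq:Ha} follows from Young's inequality.

\emph{Step 3: the vector field.} The lower bound in \eqref{eq:Xi0} degenerates near $\Cyl$, so we supplement $\Xi_0$ with
\[
\Xi_1^i:=G^{-1}\big(W^{kl}\nabla_iA_{kl}-W^{ij}\nabla_jH\big)\,.
\]
By the Codazzi equation, $|W\nabla H|\le C|W\nabla A|$, so $|\Xi_1|\le C\sqrt E$. Since $\nabla_iW^{kl}=-w_kw_l\nabla_iZ_{kl}$, the terms of $\dvg\Xi_1$ in which the derivative falls on $W$ or on $G$ are bounded by
\[
CG^{-1}|W\nabla Z||W\nabla A|+|\nabla\log G||\Xi_1|\le CE\,.
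\]
By the traced Simons identity $\Delta A-\nabla^2H=HA^2-|A|^2A$, the remaining terms equal
\[
HG\tr(WZ^2)-|A|^2\tr(WZ)=H^2+HG+|A|^2\ge|A|^2-\tfrac14G^2\,.
\]
Here we used $\tr(WZ)=-1$ and $\tr(WZ^2)=\tr Z-\tr(WZ)$. Finally, $|\cC|^2\ge\kappa_1^2\kappa_n^4\ge cG^2F^4$ by \eqref{eq:Gcomp}. So \eqref{eq:Xi0} gives a constant $C_1=C_1(n,\Lambda)$ with
\[
\dvg(\Xi_1+C_1\Xi_0)\ge|A|^2-CE\,.
\]
As $F^2\le n\Lambda^2|A|^2$, the field $\Xi:=n\Lambda^2(\Xi_1+C_1\Xi_0)$ satisfies \eqref{eq:Hb} and \eqref{eq:Hc}.
\end{proof}

Now put $U:=e^{-s}$ where $\kappa_1<0$ and $U:=0$ elsewhere. This function is continuous by \eqref{eq:Gcomp}. If $f$ is convex, Proposition \ref{prop:G} and Theorem \ref{thm:principle} give $s\ge\sigma\log(Fd)-C$ wherever $\kappa_1<0$. We also have $s\ge c$, by \eqref{eq:Lambda} and \eqref{eq:Gcomp}. Hence $s\ge c\log(2+Fd)$ for a smaller $c>0$. Since $-\kappa_1<F/s$, Theorem \ref{thm:convex} follows.\qed

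\subsection{Proof of the cylindrical estimates for convex speeds}
The following lemma treats convex and concave speeds together.

\begin{lemma}\label{lem:P}
Let $P:\R^n\to\R$ be symmetric and convex. Suppose that either $f$ is convex and $P$ is non-increasing in each argument, or $f$ is concave and $P$ is non-decreasing in each argument. If $P(z/f(z))\le0$ for all $z\in\Cyl\cap\overline\Gamma{}_0^n$, then every solution which is $\Gamma_0^n$-pinched in $B_R\times[0,T)$ satisfies
\[
P(\vec\kappa/F)\le\varepsilon+C_\varepsilon(Fd)^{-1}
\]
there for every $\varepsilon>0$, where $C_\varepsilon=C_\varepsilon(n,f,\Gamma_0^n,P,\varepsilon)$.
\end{lemma}

\begin{proof}
Regard $P$ as a convex, monotone function of symmetric matrices $S$. Mollify it with a radial kernel, and add a small multiple of $|S|^2-2\Lambda\tr S$ in the first case, or of $|S|^2+2\Lambda\tr S$ in the second. We obtain a smooth, conjugation invariant function $\tilde P$. On $\{|S|\le\Lambda\}$ it has the same monotonicity as $P$, has positive definite Hessian, and satisfies $|\tilde P-P|\le\varepsilon$.

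Put $S:=A/F$ and $\Psi:=\tilde P(S)-2\varepsilon$. By \eqref{eq:evol},
\[
\cP S_{ij}=F^{-1}\ddot F(\nabla_iA,\nabla_jA)+2\langle\nabla S_{ij},\nabla\log F\rangle_F\,.
\]
In both cases the first term has non-positive contraction with the derivative of $\tilde P$. Therefore
\[
\cP\Psi\le2\langle\nabla\Psi,\nabla\log F\rangle_F-c|\nabla S|^2\,.
\]
Where $\Psi>0$ we have $P(S)\ge\varepsilon$. So $\vec\kappa/F$ lies in a compact set disjoint from $\Cyl$, and $|\cC|^2\ge cF^6$. In particular, at least two eigenvalues of $S$ have modulus at least $c$. For each $k$, choose $p\ne k$ with $|S_{pp}|\ge c$. The Codazzi equation gives $S_{pp}\nabla_k\log F=\nabla_pS_{pk}-\nabla_kS_{pp}$, whence $|\nabla A|\le CF|\nabla S|$. By Young's inequality, Corollary \ref{cor:standard} applies to $\Psi$. This gives the claim with $4\varepsilon$ in place of $\varepsilon$.
\end{proof}

To prove Theorem \ref{thm:cylconvex}, let $P(z)$ be $c_m$ minus the sum of the $m+1$ smallest entries of $z$. If $z^j\in\overline\Gamma{}_0^n$, then $j\le m$ and $P(z^j/f(z^j))=c_m-(m+1-j)c_j$. In terms of the standard basis of $\R^n$, we have the componentwise inequality
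\[
z^j\le\sum_{i=j+1}^{m+1}(e_i+e_{m+2}+\dots+e_n)\,,
\]
and each summand is a permutation of $z^m$. As $f$ is monotone and subadditive, $f(z^j)\le(m+1-j)f(z^m)$. So $P(z^j/f(z^j))\le0$, and Lemma \ref{lem:P} applies.\qed

\section{Surfaces evolving by general speeds}\label{S:surfaces}

When $n=2$, no condition on the second derivatives of $f$ is required.

\begin{theorem}[Convexity estimate --- surfaces]\label{thm:surfaces}
Let $f:\Gamma^2\to\R$ be admissible and let $\Gamma_0^2\Subset\Gamma^2$. Every solution which is $\Gamma_0^2$-pinched in $B_R\times[0,T)$ satisfies \eqref{eq:main} with $C=C(f,\Gamma_0^2)$.
\end{theorem}

\begin{theorem}[Umbilic estimate --- surfaces]\label{thm:umbsurfaces}
Let $f:\Gamma_+^2\to\R$ be admissible and let $\Gamma_0^2\Subset\Gamma_+^2$. For each $\varepsilon>0$ there is $C_\varepsilon=C_\varepsilon(f,\Gamma_0^2,\varepsilon)$ such that every solution which is $\Gamma_0^2$-pinched in $B_R\times[0,T)$ satisfies
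\[
\kappa_2-\kappa_1\le\varepsilon F+C_\varepsilon d^{-1}\quad\text{in }B_R\times[0,T)\,.
\]
\end{theorem}

We use the calculation of \cite{An10,ALM15,LM}, keeping track of the behaviour as $\kappa_1\to0$. Away from umbilic points, put
\[
q:=\frac{\kappa_1}{\kappa_2}\,,\qquad J:=\frac1F\sqrt{(\nabla_1A_{12})^2+(\nabla_2A_{12})^2}\,.
\]
By \eqref{eq:Lambda}, $\kappa_2$ is comparable to $F$ and $q$ is bounded.

\begin{lemma}\label{lem:q}
There are $c,C>0$, depending only on $\Lambda$, such that away from umbilic points
\[
\cP q\ge cJ^2-C|\nabla q|\Big(|\nabla q|+\frac{|\nabla A|}{F}\Big)\,,\qquad |q|\frac{|\nabla A|}{F}\le C\big(J+|\nabla q|\big)\,.
\]
\end{lemma}

\begin{proof}
We have $\nabla_k\vec\kappa=(\nabla_k\log\kappa_2)\vec\kappa+(\kappa_2\nabla_kq,0)$, and the Hessian $\ddot f$ of $f$ in the eigenvalue variables annihilates $\vec\kappa$. So \eqref{eq:evol} and the formulae for the second derivatives of functions of eigenvalues \cite{An07} give
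\begin{align*}
\cP\kappa_1&=|A|_F^2\kappa_1+\ddot f^{11}\kappa_2^2(\nabla_1q)^2+\frac{2\dot F^2}{\kappa_2-\kappa_1}(FJ)^2\,,\\
\cP\kappa_2&=|A|_F^2\kappa_2+\ddot f^{11}\kappa_2^2(\nabla_2q)^2-\frac{2\dot F^1}{\kappa_2-\kappa_1}(FJ)^2\,.
\end{align*}
By Euler's identity,
\[
\cP q=\frac{2F^3J^2}{\kappa_2^2(\kappa_2-\kappa_1)}+\ddot f^{11}\kappa_2\big((\nabla_1q)^2-q(\nabla_2q)^2\big)+2\langle\nabla q,\nabla\log\kappa_2\rangle_F\,,
\]
which implies the first inequality. For the second, the Codazzi equations bound $|\nabla_1\kappa_2|$ and $|\nabla_2\kappa_1|$ by $FJ$. The other components of $\nabla A$ satisfy $\nabla_1\kappa_1=q\nabla_1\kappa_2+\kappa_2\nabla_1q$ and $q\nabla_2\kappa_2=\nabla_2\kappa_1-\kappa_2\nabla_2q$.
\end{proof}

\subsection{Proof of the convexity estimate for surfaces}
Where $q<0$, set $u:=1/q$ and $E:=J^2/q^2+|\nabla u|^2$. Since $|\nabla q|=q^2|\nabla u|$, Lemma \ref{lem:q} gives $|\nabla A|\le CF\sqrt E$ and
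\[
\cP u=-q^{-2}\cP q-2q|\nabla u|_F^2\le C|\nabla u|^2-cE\,.
\]
Let $Y:=\nabla_{e_1}e_1+\nabla_{e_2}e_2$, where $e_1,e_2$ is a local principal frame. This field is independent of the signs of $e_1$ and $e_2$. Its divergence is the Gauss curvature $\kappa_1\kappa_2$, and $|Y|=FJ/(\kappa_2-\kappa_1)\le CJ$. Hence $|uY|\le C\sqrt E$ and
\[
\dvg(uY)=\kappa_2^2+\langle\nabla u,Y\rangle\ge cF^2-CE\,.
\]
Theorem \ref{thm:principle} thus applies to $U=e^{1/q}$, extended by zero, with $\Xi$ a multiple of $uY$. As in Section \ref{SS:convex}, we obtain $-1/q\ge c\log(2+Fd)$, which gives \eqref{eq:main}.\qed

\subsection{Proof of the umbilic estimate for surfaces}
Here $q\ge c>0$. On the set where $\Psi:=1-q-\varepsilon$ is positive, we have $|\cC|^2\ge c\,\varepsilon^2F^6$, and Lemma \ref{lem:q} gives $\cP\Psi\le C|\nabla\Psi|^2-cF^{-2}|\nabla A|^2$. Now apply Corollary \ref{cor:standard}.\qed

\section{Hypersurfaces evolving by concave speeds}\label{S:concave}

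For concave speeds we obtain interior versions of the cylindrical estimates of \cite{BH17,LL20,Ly22}.

\begin{theorem}[Cylindrical estimates --- concave speeds]\label{thm:cylconcave}
Let $m\in\{0,\dots,n-1\}$, let $f:\Gamma^n\to\R$ be a concave admissible speed with $z^m\in\Gamma^n$, and let $\Gamma_0^n\Subset\Gamma^n\cap\Gamma_{m+1}^n$. For each $\varepsilon>0$ there is $C_\varepsilon=C_\varepsilon(n,f,\Gamma_0^n,\varepsilon)$ such that every solution which is $\Gamma_0^n$-pinched in $B_R\times[0,T)$ satisfies
\[
\max\Big\{\kappa_n,\frac{H}{n-m}\Big\}-c_mF\le\varepsilon F+C_\varepsilon d^{-1}\quad\text{in }B_R\times[0,T)\,.
\]
\end{theorem}

Concavity gives $H\ge F$, and so $\kappa_1\ge F-(n-1)\kappa_n$. Since $c_0=\frac1n$, the case $m=0$ also yields the umbilic estimate
\[
\kappa_1-c_0F\ge-\varepsilon F-C_\varepsilon d^{-1}\,.
\]
This covers the concave, inverse-concave speeds considered in \cite{LM}, for which uniform convexity is preserved \cite{An07}.

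\subsection{Proof of the cylindrical estimates for concave speeds}
Apply Lemma \ref{lem:P} to
\[
P(z):=\max\Big\{z_1,\dots,z_n,\frac{z_1+\dots+z_n}{n-m}\Big\}-c_m\,.
\]
We need only check that $\frac{n-j}{n-m}c_j\le c_m$ for $j\le m$. Averaging $z^m$ over the permutations of its last $n-j$ entries gives $\frac{n-m}{n-j}z^j$. By concavity, $\frac{n-m}{n-j}f(z^j)\ge f(z^m)$, as required.\qed

\section{Hypersurfaces evolving by Lynch's speeds}\label{S:Lynch}

Let $f_0(z):=z_1+\dots+z_n$, and let $f_1:\Gamma^n\to\R$ be a concave admissible speed which extends continuously by zero to $\partial\Gamma^n$. For $\rho\in(0,1]$, Lynch \cite{Ly22} introduced the concave admissible speeds
\[
f_\rho:=\Big(\frac{\rho}{f_1}+\frac{1-\rho}{f_0}\Big)^{-1}\,.
\]

\begin{theorem}[Convexity estimate --- Lynch's speeds]\label{thm:Lynch}
There is $\rho_0=\rho_0(n,f_1)>0$ with the following property. If $0<\rho\le\rho_0$ and $\Gamma_0^n\Subset\Gamma^n$, then every solution with speed $F=f_\rho(\vec\kappa)$ which is $\Gamma_0^n$-pinched in $B_R\times[0,T)$ satisfies \eqref{eq:main} with $C=C(n,f_1,\rho,\Gamma_0^n)$.
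\end{theorem}

\subsection{Proof of the convexity estimate for Lynch's speeds}
We have $f_0\ge f_1>0$ on $\Gamma^n$. If $f_0$ vanishes somewhere on $\overline\Gamma{}^n\setminus\{0\}$, then symmetry and convexity force $\Gamma^n=\{f_0>0\}$. A positive concave function is constant on lines, so in that case $f_\rho=f_1=f_0$ and Theorem \ref{thm:convex} applies. We may therefore assume that $f_0>0$ on $\overline\Gamma{}^n\setminus\{0\}$.

Following Lynch, we first place the points of high curvature in a cone which is independent of $\rho$ and $\Gamma_0^n$. Let $\alpha$ be the maximum of $f_0/f_1$ on $\Cyl\cap\Gamma^n$, and set
\[
\Gamma_*^n:=\{z\in\Gamma^n:f_0(z)\le(\alpha+1)f_1(z)\}\Subset\Gamma^n\,.
\]
The function $P:=f_0-(\rho\alpha+1-\rho)$ satisfies
\[
P\Big(\frac{z}{f_\rho(z)}\Big)=\rho\Big(\frac{f_0(z)}{f_1(z)}-\alpha\Big)\,.
\]
Lemma \ref{lem:P}, with $\varepsilon=\rho/2$, gives $K=K(n,f_1,\rho,\Gamma_0^n)$ such that $\vec\kappa\in\Gamma_*^n$ wherever $Fd>K$.

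As $\rho\to0$, the matrix functions $f_\rho$ converge locally in $C^2$ to the trace. So, for small $\rho$, the bounds \eqref{eq:Lambda} hold on $\Gamma_*^n$ with a constant $\Lambda_*=\Lambda_*(n,f_1)$. If $\rho\le\rho_0(n,f_1)$, we also have $F|\ddot F|\le\eta_0(n,\Lambda_*)$ there. Proposition \ref{prop:G} then applies on $\{\kappa_1<0,\ Fd>K\}$. This is all that Theorem \ref{thm:principle} requires, and we conclude as in Section \ref{SS:convex}.\qed

\section{Ancient solutions and sharpness of the rate}\label{S:sharp}

\subsection{Ancient solutions}
Since the constants above involve no geometric data beyond $\Gamma_0^n$, we may send the parabolic boundary to infinity.

\begin{corollary}[Convexity --- ancient solutions]
Let $f$ be as in Theorem \ref{thm:convex}, \ref{thm:surfaces} or \ref{thm:Lynch}. Let $X:M^n\times(-\infty,0)\to\R^{n+1}$ be a solution for which $(X,t)$ is a proper map to $\R^{n+1}\times(-\infty,0)$. If $\vec\kappa\in\Gamma_0^n\Subset\Gamma^n$ everywhere, then $\kappa_1\ge0$ everywhere.
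\end{corollary}

\begin{proof}
Apply \eqref{eq:main} in $B_R\times[-R^2,0)$ with $\Theta=\infty$, and let $R\to\infty$.
\end{proof}

In the same way, the estimates of Theorems \ref{thm:cylconvex}, \ref{thm:umbsurfaces} and \ref{thm:cylconcave} hold with right side zero on proper, pinched ancient solutions. For mean curvature flow with $0<|A|\le\Lambda H$, the corollary removes the area growth hypothesis from the convexity theorem in \cite{Ch}. For compact solutions properness is automatic, so no volume condition of the kind used in \cite{La17,LL20} is needed.

\subsection{Sharpness}
Logarithmic corrections are a familiar feature of neckpinches. We give a direct proof of the bound we need, using an auxiliary function of the type introduced by Friedman and McLeod \cite{FM85}.

\begin{proposition}[Sharpness of the rate]
For each $n\ge2$ there are constants $c,\Lambda>0$ and a mean curvature flow, properly defined in $\R^{n+1}\times[0,T)$ and satisfying $0<|A|\le\Lambda H$, with the following property. At each time $t$ close to $T$ there is a point in $B_{1/2}$ at which
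\[
\kappa_1\le-\frac{cH}{\log H}\,,
\]
and $H\to\infty$ at these points as $t\to T$.
\end{proposition}

Taking $R=1$, so that $d$ is bounded above and below at these points, we see that the logarithm in \eqref{eq:main} cannot be replaced by any function of faster growth. Likewise, the exponential dependence on $1/\varepsilon$ in \eqref{eq:epsform} is necessary.

\begin{proof}
Consider the hypersurfaces of revolution with radius $r(y,t)$, $y\in\R$, where
\[
r_t=ar_{yy}-\frac{n-1}{r}\,,\qquad a:=\frac1{1+p^2}\,,\qquad p:=r_y\,,\qquad r(y,0)=\frac14-\frac{\cos y}{10}\,.
\]
The solution is even and $2\pi$-periodic in $y$, and
\[
p_t=ap_{yy}-2a^2pp_y^2+\frac{n-1}{r^2}\,p\,.
\]
By the maximum principle, $p$ stays bounded, and hence the solution stays smooth, while $r$ is bounded away from zero. Comparison with a shrinking cylinder shows that $\min r\to0$ at a finite time $T$. Initially $H>0$, so by periodicity and the maximum principle $0<|A|\le\Lambda H$ for some $\Lambda$. In particular, $r$ decreases in time, and $\ell:=\log(1/r)>1$.

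Put $g(r):=1/(r\ell)$, $\epsilon:=\frac1{100}$ and $J:=p-\epsilon g(r)\sin y$ for $y\in[0,\pi]$. Then $J\ge0$ at $t=0$, and $J=0$ at $y=0$ and $y=\pi$. The quantity $J_t-aJ_{yy}$ is a smooth function of $(y,r,J,J_y)$. When $J=J_y=0$ we have $p\ge0$ and $p_y=\epsilon g\cos y+p^2g'/g$, and this function equals
\[
p\Big(\frac{n-1}{r^2}+\frac{(n-1)g'}{rg}-a+2a\epsilon g'\cos y+ap^2\frac{g''}{g}-2a^2p_y^2\Big)\,.
\]
We have
\[
\frac{g'}g=-\frac1r\Big(1-\frac1\ell\Big)\,,\qquad \frac{g''}g\ge2\Big(\frac{g'}g\Big)^2\,,\qquad \max\{|g'|,g^2\}\le\frac1{r^2\ell}\,,\qquad ap^2\le1\,.
\]
So the bracket is at least $(n-1-8\epsilon)/(r^2\ell)-1$, which is positive because $r^2\ell\le1/(2e)$. It follows that $J_t-aJ_{yy}\ge-C(|J|+|J_y|)$ on each compact time interval. By the maximum principle, $J\ge0$.

In particular $p\ge0$ on $[0,\pi]$, so $r(0,t)=\min r\to0$. At $y=0$ we have $J_y\ge0$, that is, $\kappa_1=-r_{yy}\le-\epsilon/(r\ell)$. Since $(\Lambda r)^{-1}\le H\le(n-1)/r$ there, the proposition follows.
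\end{proof}

\end{document}
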